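# Tree q-Hahn polynomials from their zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarabotti attached to each binary tree an orthogonal basis of multidimensional q-Hahn polynomials, and found their norms, eigenvalues and raising formula. We give a short, self-contained proof of this theorem. Written in homogeneous coordinates, a tree polynomial of degree n vanishes on two simplicial grids, and a degree count turns these zeros into the raising and lowering relations. The norm then reduces to a single term. The only summation formula used is the finite q-binomial theorem, and no property of the one-variable q-Hahn polynomials is assumed. The same zeros characterize the eigenspaces and give the q-Racah connection coefficients without Sears' transformation.

## 1. Known proofs and what is new

Dunkl [D] treated two-variable q-Hahn polynomials and found that their connection coefficients are q-Racah polynomials. Rosengren [Ro] obtained multivariable q-Hahn polynomials as coupling coefficients for quantum SU(1,1). The theorem proved here is Scarabotti's theorem for arbitrary trees [S, Theorem 5.3]. The approaches I know are of three kinds.

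* **Operator factorization.** The proof in [S, §§2–5] establishes a commutation relation for raising and lowering operators, formulas for their iterated products, and a spectral decomposition. It develops the one-variable theory using the q-Vandermonde sum and a ${}_3\phi_2$ transformation. It then carries two contiguous relations and the orthogonality relation up the tree.
* **Representation theory.** Besides [Ro], Genest, Iliev and Vinet [GIV] give a short derivation for two families of trees by nesting Clebsch–Gordan coefficients. They take as input the tensor product decomposition for $su_q(1,1)$ and the identification of its Clebsch–Gordan coefficients with orthonormal q-Hahn polynomials.
* **Iterated summation.** Gasper and Rahman [GR] obtain orthogonality and norms for a comb tree by iterating the one-variable q-Racah orthogonality relation and taking a limit.

The proof below replaces this machinery by three observations.

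1. Each tree polynomial vanishes on two grids (Lemma 1).
2. Every homogeneous polynomial of the same degree with these zeros satisfies both ladder relations (Lemma 3). This step involves no tree and no explicit formula.
3. At the lowest level, orthogonality reduces the sum for the norm to one term (§4, Step 4).

No commutation relation, contiguous relation, series transformation, one-variable orthogonality relation or representation theory is needed as input. The complete proof occupies §§3–4. To my knowledge, this proof and the characterization of the eigenspaces by zeros (Corollary 4) are new. Section 5 applies the characterization to the connection coefficients of [S].

Deriving difference equations from vanishing conditions is an idea from the theory of interpolation polynomials; see Knop and Sahi [KS] and, for pairs of grids, Rains [Ra]. Iliev [I] combines degree considerations with self-adjointness for multivariable Askey–Wilson polynomials. The elementary identities (11) and (12) below also occur in [S] and are reproved here.

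## 2. The theorem

Fix $0<q<1$. Write $(a)_k=\prod_{r=0}^{k-1}(1-aq^r)$ and $(a,b,\dots)_k=(a)_k(b)_k\cdots$.

For $x\in\mathbb N^h$, where $\mathbb N=\{0,1,\dots\}$, put $X_k=x_1+\dots+x_k$, $X_0=0$ and $|x|=X_h$. Let $e_k$ be the $k$-th unit vector. Let $V_N$ be the space of complex functions on the *level* $|x|=N$, with $V_{-1}=0$.

In terms of the parameters $\alpha_1,\dots,\alpha_h$ of [S], set
$$p_k=q\alpha_k,\qquad z_0=1,\qquad z_k=p_1\cdots p_k,\qquad P=z_h .$$
Fix $N$ and assume, as in [S], that
$$\text{all }p_k\in(0,1),\qquad\text{or}\qquad\text{all }p_k>q^{1-N}.\tag{1}$$
The Hermitian form on $V_N$ is
$$\langle f,g\rangle_N=q^{N(N+1)/2}\sum_{|x|=N}w(x)f(x)\overline{g(x)},\qquad w(x)=\prod_{k=1}^h z_{k-1}^{x_k}\frac{(p_k)_{x_k}}{(q)_{x_k}} .$$
In the second parameter range it has sign $(-1)^N$. We never use positivity.

The raising and lowering operators are
$$Rf(x)=q^{-|x|}\sum_{k=1}^h\bigl(q^{X_{k-1}}-q^{X_k}\bigr)f(x-e_k),$$
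$$Lf(x)=\sum_{k=1}^h\bigl(z_kq^{X_k}-z_{k-1}q^{X_{k-1}}\bigr)f(x+e_k).$$
The coefficient of $f(x-e_k)$ is zero when $x_k=0$. The q-Hahn operator on $V_N$ is
$$D_N=RL+(1-q^{-N})(Pq^{N-1}-1).$$
Multiplying out $RL$ gives, term by term, the formula that defines it in [S].

**The polynomials.** Define a homogeneous polynomial of degree $m$ in $r,s,t$ by
$$H_m(r,s,t;a,b)=(-q^{1/2})^m\sum_{k=0}^m\frac{(q^{-m},abq^{m-1})_k\,q^k}{(q,a)_k}\;r^m\,(s/r)_k\,(q^kt/r)_{m-k}.\tag{2}$$
For $m\le N$, the value $H_m(1,q^{-x},q^{-N};q\alpha,q\beta)$ equals, term by term,
$$q^{-mN+m^2/2}\frac{(q)_N}{(q)_{N-m}}\;{}_3\phi_2\!\left[\begin{matrix}q^{-m},\ \alpha\beta q^{m+1},\ q^{-x}\\ \alpha q,\ q^{-N}\end{matrix};q,q\right].$$
This is the q-Hahn polynomial in the normalization of [S].

Take a planar rooted binary tree with leaves $1,\dots,h$ from left to right. A *labeling* $c$ assigns a nonnegative integer to each of its $h-1$ internal vertices, and $|c|$ is the sum of the labels.

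We define $Q_c$ and $\Gamma_c$ recursively. For a single leaf, $Q_c=\Gamma_c=1$. Otherwise let the left subtree have leaves $1,\dots,t$. Write $x=(x',x'')$ and $c',c''$ for the variables and labelings of the two subtrees, each of which uses its own parameters $p_k$. Let $m$ be the root label and put
$$i=|c'|,\qquad j=|c''|,\qquad a=z_tq^{2i},\qquad b=(P/z_t)\,q^{2j}.\tag{3}$$
Then
$$Q_c(x)=q^{-jX_t}\,H_m\bigl(1,q^{i-X_t},q^{i+j-|x|};a,b\bigr)\,Q_{c'}(x')\,Q_{c''}(x''),\tag{4}$$
$$\Gamma_c=\frac{(q,abq^{m-1},b)_m}{(a)_m}\,a^{m+j}q^{-2ij-m}\;\Gamma_{c'}\Gamma_{c''}.\tag{5}$$
Thus $\Gamma_c$ is the product $\prod_U\Gamma(U)$ of [S]. There $Q_c(x)$ is declared to be zero if, on some subtree, the variables have smaller sum than the labels. Lemma 1, applied to that subtree, shows that (4) has this property automatically.

Finally, put
$$\lambda_n=(q^{-n}-1)(1-Pq^{n-1}),\qquad E(N,n)=\tfrac12\bigl[(N-2n)^2+N+2n-2n^2\bigr].$$

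**Theorem A** ([S, Theorem 5.3]). *Assume (1), and take any tree with $h\ge2$ leaves.*

1. *The $Q_c$ with $|c|\le N$ form an orthogonal basis of $V_N$.*
2. *For $0\le n\le N$, those with $|c|=n$ form a basis of $R^{N-n}\ker(L|_{V_n})$. This is the eigenspace of $D_N$ with eigenvalue $\lambda_n$.*
3. *If $|c|=n\le N$, then*
$$\langle Q_c,Q_c\rangle_N=\frac{(Pq^{2n})_{N-n}}{(q)_{N-n}}\,q^{E(N,n)}\,\Gamma_c .$$
4. *If $|c|=n\le N$, then on level $N$*
$$Q_c=\frac{q^{(N-n)(N-n+1)/2}}{(q)_{N-n}}\,R^{N-n}Q_c .$$

Hypothesis (1) passes to subtrees and to lower levels. Its only role is to keep certain factors nonzero. If $\pi$ is a product of $r\geq 1$ of the parameters $p_k$, then
$$\pi q^l\ne1\qquad\text{for }0\le l\le r(N-1).\tag{6}$$
Hence $(a)_m$, $(b)_m$, $(abq^{m-1})_m$ and $(Pq^{2n})_{N-n}$ are nonzero when $|c|=n\le N$. Indeed, the exponents $l$ that occur are at most $2N-2$. When $r=1$ they are at most $N-1$, because a leaf has label sum $0$.

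## 3. Zeros imply the ladder relations

Attach two points of $\mathbb C^{h+1}$ to each $x\in\mathbb N^h$:
$$u(x)=\bigl(q^{-X_k}\bigr)_{k=0}^h,\qquad v(x)=\bigl(z_kq^{X_k}\bigr)_{k=0}^h .$$

**Definition.** $W_n$ is the space of homogeneous polynomials of degree $n$ in $y_0,\dots,y_h$ that vanish at $u(x)$ and at $v(x)$ whenever $|x|<n$.

Put $F_c=1$ for a leaf, and otherwise
$$F_c(y_0,\dots,y_h)=H_m(y_0,q^iy_t,q^{i+j}y_h;a,b)\,F_{c'}(y_0,\dots,y_t)\,F_{c''}(y_t,\dots,y_h).\tag{7}$$
This polynomial is homogeneous of degree $|c|$, and
$$Q_c(x)=F_c(u(x)).$$
The factor $q^{-jX_t}$ in (4) comes from the homogeneity of $F_{c''}$.

We need one summation formula:
$$\sum_{k=0}^m\frac{(q^{-m})_k\,q^k}{(q)_k}\,g(q^k)=0\qquad\text{for every polynomial $g$ of degree}<m.\tag{8}$$
For $g(s)=s^d$, the finite q-binomial theorem evaluates the sum as $(q^{d+1-m})_m$, which is zero for $0\le d<m$.

**Lemma 1.** $F_c\in W_{|c|}$. *In particular, $Q_c$ vanishes on all levels below $|c|$.*

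*Proof.* We first show that $H_m(\,\cdot\,;a,b)$ vanishes at
$$(1,q^{-A},q^{-B})\quad\text{and}\quad(1,aq^A,abq^B)\qquad\text{for integers }0\le A\le B<m.\tag{9}$$
At the first point every term of (2) is zero, since $(q^{-A})_k=0$ for $k>A$ and $(q^{k-B})_{m-k}=0$ for $k\le A$.

At the second point, (2) is a multiple of the sum (8) with
$$g(q^k)=\frac{(aq^A)_k}{(a)_k}\cdot(abq^{m-1})_k(abq^{B+k})_{m-k}
=\frac{(aq^k)_A}{(a)_A}\cdot(abq^{m-1})_{B+1}(abq^{B+k})_{m-1-B}.$$
The second equality only regroups factors. The last expression is a polynomial in $q^k$ of degree at most $A+m-1-B<m$, so the sum is zero.

Now use induction on the tree. Let $|x|<i+j+m$, and let $y$ be $u(x)$ or $v(x)$. Then $(y_0,\dots,y_t)$ and $(y_t,\dots,y_h)$ are scalar multiples of the corresponding points for $x'$ and $x''$. If $|x'|<i$ or $|x''|<j$, a subtree factor in (7) vanishes. Otherwise the first factor is evaluated at a point (9), with $A=X_t-i$ and $B=|x|-i-j$. ∎

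The next lemma is the standard uniqueness of interpolation on a simplex.

**Lemma 2.** *A homogeneous polynomial $G$ of degree $d$ that vanishes at $u(x)$ for all $|x|\le d$ is zero. The same holds with $q$ replaced by $q^{-1}$.*

*Proof.* Use induction on $h+d$. If $h=0$ or $d=0$, then $G$ is a multiple of $y_0^d$ vanishing at $(1,\dots,1)$. Otherwise the points with $x_1=0$ show, by induction, that $G$ vanishes on $y_1=y_0$. So $G=(y_1-y_0)G_1$. The points with $x_1\ge1$ show that $G_1(y_0,y_1/q,\dots,y_h/q)$ satisfies the hypothesis with $d-1$. Hence $G_1=0$. The argument used only $q\neq0,1$. ∎

**Lemma 3.** *If $F\in W_n$ and $f(x)=F(u(x))$, then on all of $\mathbb N^h$*
$$Rf=(q^{n-|x|}-1)f,\qquad Lf=(Pq^{|x|}-q^{-n})f .$$

*Proof.* Put $T_kF=F(y_0,\dots,y_{k-1},qy_k,\dots,qy_h)$, so that $T_0F=q^nF$ and $T_{h+1}F=F$. Consider
$$G=\sum_{k=0}^h\frac{T_{k+1}F-T_kF}{y_k}
=\sum_{k=1}^h\Bigl(\frac1{y_{k-1}}-\frac1{y_k}\Bigr)T_kF-\Bigl(\frac{q^n}{y_0}-\frac1{y_h}\Bigr)F.\tag{10}$$
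Since $T_{k+1}F=T_kF$ when $y_k=0$, the first expression is a homogeneous polynomial of degree $n-1$ (zero if $n=0$). The second expression gives
$$q^{-|x|}\,G(u(x))=Rf(x)-(q^{n-|x|}-1)f(x).$$
The right side vanishes for $|x|\le n-1$, because $f$ does. By Lemma 2, $G=0$. This is the first relation.

The polynomial $F(z_0y_0,\dots,z_hy_h)$ vanishes at $(q^{X_k})_k$ for $|x|<n$, so the same argument applies to it with $q^{-1}$ in place of $q$. Undoing the scaling gives
$$\sum_{k=1}^h\Bigl(\frac{z_{k-1}}{y_{k-1}}-\frac{z_k}{y_k}\Bigr)T_k^{-1}F=\Bigl(\frac{q^{-n}}{y_0}-\frac{P}{y_h}\Bigr)F .$$
At $y=u(x)$ we have $T_k^{-1}F=f(x+e_k)$, and this is the second relation. ∎

## 4. Proof of Theorem A

We use two immediate properties of the weight. First,
$$w(x+e_k)(1-q^{x_k+1})=w(x)\,z_{k-1}(1-p_kq^{x_k}),$$
so a shift of the summation variable gives
$$\langle f,Rg\rangle_M=-\langle Lf,g\rangle_{M-1}.\tag{11}$$
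In particular, $D_N$ is self-adjoint.

Second, $w(x)=z_t^{|x''|}w'(x')w''(x'')$, where $w',w''$ are the weights of the subtrees. For $f=\phi(X_t)f'(x')f''(x'')$ and $g=\chi(X_t)g'(x')g''(x'')$, grouping terms by $M=X_t$ therefore gives
$$\langle f,g\rangle_N=\sum_{M=0}^N(z_tq^M)^{N-M}\,\phi(M)\overline{\chi(M)}\;\langle f',g'\rangle_M\,\langle f'',g''\rangle_{N-M}.\tag{12}$$

Let $|c|=n\le N$. By Lemmas 1 and 3,
$$RQ_c=(q^{n-|x|}-1)Q_c,\qquad LQ_c=(Pq^{|x|}-q^{-n})Q_c.\tag{13}$$

**Step 1: raising formula and eigenvalues.** Iterating the first relation proves part 4, since
$$\prod_{k=1}^{N-n}(q^{-k}-1)=q^{-(N-n)(N-n+1)/2}(q)_{N-n}.$$
The two relations together show that $D_N$ multiplies $Q_c$ by
$$(Pq^{N-1}-q^{-n})(q^{n-N}-1)+(1-q^{-N})(Pq^{N-1}-1)=\lambda_n .$$
The numbers $\lambda_0,\dots,\lambda_N$ are distinct by (6), because
$$\lambda_n-\lambda_l=(q^{-n}-q^{-l})(1-Pq^{n+l-1}).$$

**Step 2: orthogonality.** Let $c\ne d$ with $|c|,|d|\le N$, and use induction on the tree. If $|c|\ne|d|$, then $Q_c$ and $Q_d$ belong to different eigenvalues of the self-adjoint operator $D_N$.

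Otherwise $c'\ne d'$ or $c''\ne d''$. The corresponding subtree factor then vanishes in every term of (12). This follows by induction when its level is at least both label sums, and from Lemma 1 when it is not.

**Step 3: dependence of the norm on the level.** Put $\nu_M=\langle Q_c,Q_c\rangle_M$. For $n<M\le N$, equations (11) and (13) give
$$\nu_M=q^{M-2n}\,\frac{1-Pq^{M+n-1}}{1-q^{M-n}}\;\nu_{M-1}.$$
Since $E(M,n)-E(M-1,n)=M-2n$, there is a constant $\gamma_c$ such that
$$\nu_M=\frac{(Pq^{2n})_{M-n}}{(q)_{M-n}}\,q^{E(M,n)}\,\gamma_c\qquad(n\le M\le N).\tag{14}$$
For a single leaf this holds with $\gamma_c=1$, by the definition of $w$. To prove part 3, it remains to show that $\gamma_c$ obeys the recursion (5).

**Step 4: the norm on level $n$ is one term.** Use the notation (3) and work on level $n=i+j+m$. For a polynomial $\varphi(s)$, write
$$[\varphi]=\varphi(q^{i-X_t})\,q^{-jX_t}\,Q_{c'}(x')\,Q_{c''}(x'').$$
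Let $\varphi_k(s)=H_k(1,s,q^{-m};a,b)$ for $0\le k\le m$. Then $[\varphi_k]$ is the tree polynomial obtained by changing the root label to $k$. By (2) and (6), $\varphi_k$ has degree exactly $k$. So Step 2 shows that $Q_c=[\varphi_m]$ is orthogonal to $[\varphi]$ whenever $\deg\varphi<m$.

The first term of (2) gives
$$\varphi_m(1)=(-q^{1/2})^m(q^{-m})_m=q^{-m^2/2}(q)_m .$$
The last term of (2) shows that $\varphi_m$ has the same leading coefficient as
$$\psi(s)=\varphi_m(1)\,\frac{(abq^{m-1})_m}{(a)_m}\cdot\frac{(qs)_m}{(q)_m}.$$
Hence $\nu_n=\langle[\varphi_m],[\psi]\rangle_n$.

Expand this by (12). By Lemma 1, only $i\le M\le i+m$ can contribute. But $\psi(q^{i-M})=0$ for $i<M\le i+m$. Only $M=i$ remains:
$$\nu_n=(aq^{-i})^{j+m}\,q^{-2ij-m^2}\,(q)_m^2\,\frac{(abq^{m-1})_m}{(a)_m}\;\langle Q_{c'},Q_{c'}\rangle_i\;\langle Q_{c''},Q_{c''}\rangle_{j+m}.$$
By (14), the three norms in this equation are, in order,
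$$q^{E(n,n)}\gamma_c,\qquad q^{E(i,i)}\gamma_{c'},\qquad \frac{(b)_m}{(q)_m}\,q^{E(j+m,j)}\gamma_{c''}.$$
Since $E(i,i)+E(j+m,j)-E(n,n)=m^2-m+i(j+m)$, we obtain
$$\gamma_c=\frac{(q,abq^{m-1},b)_m}{(a)_m}\,a^{m+j}q^{-2ij-m}\,\gamma_{c'}\gamma_{c''}.$$
This is (5), so part 3 is proved.

**Step 5: completeness and the kernel.** The $Q_c$ with $|c|\le N$ are orthogonal and have nonzero norms by (6). There are $\binom{N+h-1}{h-1}=\dim V_N$ of them, which proves part 1. By Step 1, those with $|c|=n$ span the $\lambda_n$-eigenspace.

Apply part 1 on levels $n$ and $n-1$. By (13), $L$ maps the basis vector $Q_c\in V_n$ to $(Pq^{n-1}-q^{-|c|})Q_c\in V_{n-1}$. For $|c|=n$ this image is zero, by Lemma 1. For $|c|<n$ the images are nonzero multiples of distinct basis vectors, by (6). So $\ker(L|_{V_n})$ is spanned by the $Q_c$ with $|c|=n$. Part 4 now gives part 2. ∎

**Remark.** In [S] the one-variable polynomial is first defined by raising the element of $\ker(L|_{V_m})$ whose value at $x_1=0$ is $q^{-m^2/2}(q)_m$. Its ${}_3\phi_2$ form is derived afterwards. Parts 2 and 4 for $h=2$, together with the value of $\varphi_m(1)$, prove that the two definitions agree. So this identification has not been assumed either.

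## 5. Characterization by zeros and the q-Racah coefficients

**Corollary 4.** *Assume (1) and $n\le N$. For every tree, the $F_c$ with $|c|=n$ form a basis of $W_n$. Hence $F\mapsto F\circ u$ is an isomorphism from $W_n$ onto the $\lambda_n$-eigenspace of $D_N$.*

*Proof.* Restriction to the points $u(x)$ of level $n$ is injective on $W_n$, by Lemma 2. Elements of $W_n$ vanish on level $n-1$, so Lemma 3 puts the image in $\ker(L|_{V_n})$. The $F_c$ lie in $W_n$ and map to a basis of this kernel. The last assertion follows from part 2 of Theorem A. ∎

Connection formulas between trees are therefore polynomial identities independent of $N$, and we may specialize the variables freely. For $h=3$, the two bases of $W_n$ are
$$\xi_j=H_{n-j}(y_0,y_1,q^jy_3;\,p_1,p_2p_3q^{2j})\;H_j(y_1,y_2,y_3;\,p_2,p_3),$$
$$\theta_i=H_{n-i}(y_0,q^iy_2,q^iy_3;\,p_1p_2q^{2i},p_3)\;H_i(y_0,y_1,y_2;\,p_1,p_2).$$

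**Theorem B** ([D]; [S, Theorem 6.3]). *Put $A=p_1p_2$ and $P=p_1p_2p_3$. Then $\xi_j=\sum_{i=0}^n\rho^{(n)}_{ij}\theta_i$, where*
$$\rho^{(n)}_{ij}(p_1,p_2,p_3)=\frac{(q^{-n},Pq^{n-1})_i}{(q^{-i},Aq^{i-1})_i}\sum_{k=0}^i\frac{(q^{-i},Aq^{i-1},q^{-j},p_2p_3q^{j-1})_k}{(q,p_2,q^{-n},Pq^{n-1})_k}\,q^k .$$

This is the q-Racah polynomial $r_i(j;\alpha_2,\alpha_1,\alpha_2\alpha_3q^{n+1},n|q)$ of [S], because $(q^{-n})_i/(q^{-i})_i=q^{-i(n-i)}(q^{n-i+1})_i/(q)_i$.

*Proof.* The identity is rational in the parameters, so we may assume $0<p_k<1$. By Corollary 4, $\xi_j=\sum_i\rho_i\theta_i$ for some constants $\rho_i$.

Set $y=(1,1,s,t)$ and drop the common factor $(-q^{1/2})^n$. Put
$$g_k=(s)_k(q^kt)_{n-k},\qquad B_k=\frac{(q^{-j},p_2p_3q^{j-1})_k\,q^k}{(q,p_2)_k},\qquad C_k=(q^{-n},Pq^{n-1})_k\,q^k.$$
Since $H_m(1,1,t;a,b)=(-q^{1/2})^m(t)_m$, definition (2) reads
$$\xi_j=\sum_{k=0}^nB_k\,g_k,\qquad \theta_i=\sum_{k=i}^n\frac{C_k}{C_i}\,\frac{g_k}{(q,Aq^{2i})_{k-i}} .$$
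The $g_k$ have distinct degrees in $s$, so they are linearly independent. Therefore
$$\frac{B_k}{C_k}=\sum_{i=0}^k\frac{\rho_i/C_i}{(q,Aq^{2i})_{k-i}} .$$
Multiply by $(q^{-l},Aq^{l-1})_k\,q^k$ and sum over $0\le k\le l$. The left side becomes the sum in the theorem, with $l$ in place of $i$. On the right, the coefficient of $\rho_i/C_i$ is
$$(q^{-l},Aq^{l-1})_i\,q^i\sum_{d=0}^{l-i}\frac{(q^{i-l})_d\,q^d}{(q)_d}\cdot\frac{(Aq^{l+i-1})_d}{(Aq^{2i})_d}.$$
For $i<l$, the last quotient equals $(Aq^{2i+d})_{l-i-1}/(Aq^{2i})_{l-i-1}$. This has degree $l-i-1$ in $q^d$, so the sum vanishes by (8). For $i=l$ the sum is $1$. Solving for $\rho_l$ gives the formula. ∎

Restricting to a face of the simplex follows Dunkl [D]. The last step is the classical inversion of a Bailey pair.

**Transplanting an edge.** Anywhere in a tree, replace a subtree $(T_1,(T_2,T_3))$ by $((T_1,T_2),T_3)$. Let $T_r$ have parameter product $\pi_r$ and label sum $n_r$. Let $c$ give the upper and lower joining vertices the labels $n-j$ and $j$. Let $d_i$ give the new upper and lower vertices the labels $n-i$ and $i$, leaving all other labels unchanged. Then
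$$Q_c=q^{-n_1j}\sum_{i=0}^n\rho^{(n)}_{ij}\bigl(\pi_1q^{2n_1},\pi_2q^{2n_2},\pi_3q^{2n_3}\bigr)\,Q_{d_i}.\tag{15}$$

To prove this, let $Y_0,\dots,Y_3$ be the variables $y_k$ at the boundaries of the three subtrees. In the product (7), only the factors at the two joining vertices change. Before the move their product is $q^{-n_1j}\xi_j$, and afterwards it is $\theta_i$. Here $\xi_j$ and $\theta_i$ have parameters $\pi_rq^{2n_r}$ and are evaluated at
$$(Y_0,\ q^{n_1}Y_1,\ q^{n_1+n_2}Y_2,\ q^{n_1+n_2+n_3}Y_3).$$
So (15), the transplantation formula of [S, §7], follows from Theorem B.

Along a sequence of such moves, a connection coefficient is a sum, over intermediate labelings, of products of the coefficients in (15). Identify each vertex with its interval of leaves. A move replaces one interval and preserves the subtree label sums on all the others. If no interval created by a move is later removed, the first and last labelings therefore determine all intermediate ones, and the sum has at most one term.

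This gives the product formula of [S, §8] under that condition, which holds in the examples of [S, §§8–9]. For instance, passing from the right comb to the left comb replaces $[k,h]$ by $[1,k]$ for $k=2,\dots,h-1$. For a general sequence of moves, the sum over intermediate labelings must be retained.
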